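\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Realizing knot-like complexes as kernels]{Realizing local equivalence classes of knot-like complexes as kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popovi\'c proved that the local equivalence class of a standard complex is realized over $\F[U,V]$ exactly when the standard complex lifts to $\F[U,V]/(U^2V^2)$. We give a short proof. The realization is the kernel of a chain map, so its differential does not have to be constructed or checked.
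\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS} and to Rasmussen \cite{Ras}, assigns to a knot in $S^3$ a bigraded chain complex over $\F[U,V]$. Concordant knots have locally equivalent complexes \cite{Zem}, and so it is natural to ask which local equivalence classes occur.

Over the quotient ring $\F[U,V]/(UV)$ there is a complete list of candidates. Dai, Hom, Stoffregen, and Truong \cite{DHST} showed that each class contains exactly one standard complex, which is encoded by a sequence of nonzero integers. A class that comes from a knot must contain the reduction of a complex over $\F[U,V]$, and they asked which classes do \cite[Question 11.1]{DHST}. Popovi\'c found the answer, and the purpose of this paper is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{Pop}}]\label{thm:main}
Let $C=C(a_1,\dots,a_{2n})$ be a standard complex (Def.~\ref{def:standard}). Its local equivalence class is algebraically realizable (Def.~\ref{def:algebraic}) if and only if $C$ is partially realizable (Def.~\ref{def:partial}). Algorithm~\ref{alg} decides whether this holds in at most $n^2+n$ steps. In particular, the class is algebraically realizable whenever all $|a_i|\geq 2$.
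\end{theorem}

The main task is to turn a lift $E$ of $C$ modulo $U^2V^2$ into a complex over $\F[U,V]$. The proof in \cite[Lemmas 3.9 and 3.10]{Pop} does this arrow by arrow. It lengthens $E$ at both ends, repairs the differential, and joins two copies of the result by two families of diagonal arrows. It then verifies $\partial^2=0$ by matching paths of each type, and merges two end generators in a way that depends on the sign of $\sum\operatorname{sgn}(a_i)$.

We replace these steps with the formula
\[
G=\phi^{-1}(UV\cdot E),
\]
where $\phi\colon P\to E$ is a surjection from the sum of a three-generator staircase and a contractible complex. Since $G$ is a subcomplex of $P$, the identity $\partial^2=0$ is automatic. The map $\phi$ exists for degree reasons, and $\phi$ itself splits $C$ off from $G$ modulo $UV$. Two examples are worked out in Section~\ref{sec:examples}.

\subsection*{Attribution}
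The splitting in Lemma~\ref{lem:kernel} adapts an idea of Auslander, Ding, and Solberg. They showed that a module over $T/(f)$, for a nonzerodivisor $f$, lifts to $T/(f^2)$ exactly when it splits off canonically from its first $T$-syzygy modulo $f$; see \cite[Proposition 3.2]{ADS}, recalled in \cite[Section 2]{Dao}, and see \cite{Yos} for weak liftings of complexes. Theorem~\ref{thm:main} also requires control of the complementary summand, which our choice of $P$ provides. The resulting complex has rank $4n+5$, as does Popovi\'c's. Lemma~\ref{lem:necessary} is \cite[Lemma 3.8]{Pop} in matrix form. The algorithm, and the observation that its arrows are forced, are also Popovi\'c's; we derive its properties from a single count of paths. The only outside result used in the proof is Theorem~\ref{thm:DHST}, which \cite{Pop} uses as well.

\section{Background and previous work}

We follow the conventions of \cite{DHST,Pop}. Let $\F=\Z/2\Z$, and write
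\[
S=\F[U,V],\qquad t=UV,\qquad \R_1=S/(t),\qquad \R_2=S/(t^2).
\]
These rings carry the bigrading $\gr=(\gr_U,\gr_V)$ with $\gr(U)=(-2,0)$ and $\gr(V)=(0,-2)$. All modules are bigraded and all bases are homogeneous. Differentials have degree $(-1,-1)$ and chain maps have degree $(0,0)$. Free complexes are finitely generated.

\subsection{Knot Floer complexes}
The complex $\CFK_{\F[U,V]}(K)$ of a knot $K\subset S^3$ is a free complex over $S$ with the following two properties \cite{OS,DHST}. Both make sense for a free complex $M$ over any of the three rings.
\begin{enumerate}
\item $M$ is \emph{symmetric} if it is homotopy equivalent to the complex $\overline M$ obtained by exchanging $U$ with $V$ and $\gr_U$ with $\gr_V$.
\item $M$ has the \emph{correct homology} if $H_*(M/U)$ modulo $V$-torsion is a copy of $\F[V]$ lying in $\gr_U=0$, and $H_*(M/V)$ modulo $U$-torsion is a copy of $\F[U]$ lying in $\gr_V=0$.
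\end{enumerate}
The second property depends only on $M/tM$.

\subsection{Algebraic complexes}
A \emph{knot-like complex} is a free complex over $\R_1$ with the correct homology. Two knot-like complexes are \emph{locally equivalent} if there are chain maps between them, in both directions, that induce isomorphisms on $H_*(-/U)$ modulo $V$-torsion.

Call a free complex $A$ over $\R_1$ \emph{towerless} if $U^{-1}A$ and $V^{-1}A$ are acyclic. Since $V^{-1}A=V^{-1}(A/U)$ and $U^{-1}A=U^{-1}(A/V)$, this says that $H_*(A/U)$ and $H_*(A/V)$ are torsion. Hence if $C$ is knot-like and $A$ is towerless, then $C\oplus A$ is knot-like, and the inclusion and projection show that it is locally equivalent to $C$.

\begin{definition}\label{def:standard}
For $n\geq1$ and nonzero integers $a_1,\dots,a_{2n}$, the \emph{standard complex} $C(a_1,\dots,a_{2n})$ is the free complex over $\R_1$ on $x_0,\dots,x_{2n}$ whose differential has one arrow between $x_{i-1}$ and $x_i$ for each $i$. This arrow is \emph{horizontal} with label $U^{|a_i|}$ for odd $i$, and \emph{vertical} with label $V^{|a_i|}$ for even $i$. It starts at $x_i$ if $a_i>0$, and at $x_{i-1}$ otherwise. The gradings are normalized by $\gr_U(x_0)=\gr_V(x_{2n})=0$.
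\end{definition}

Let $C$ be a standard complex. Every arrow changes the parity of both gradings, so $\gr_U(x_i)\equiv\gr_V(x_i)\equiv i \pmod 2$. The vertical arrows pair off all generators except $x_0$, and the horizontal arrows pair off all except $x_{2n}$. Therefore
\begin{equation}\label{eq:towers}
H_*(V^{-1}C)=\F[V^{\pm1}]\cdot[x_0],\qquad H_*(U^{-1}C)=\F[U^{\pm1}]\cdot[x_{2n}].
\end{equation}

\begin{theorem}[{\cite[Section 4 and Corollary 6.2]{DHST}}]\label{thm:DHST}
Standard complexes with different sequences are not locally equivalent. A knot-like complex that is locally equivalent to a standard complex $C$ is homotopy equivalent to $C\oplus A$ for some complex $A$ over $\R_1$.
\end{theorem}

\section{Algebraic realizability}

We begin with the two definitions from \cite{Pop} that appear in Theorem~\ref{thm:main}.

\begin{definition}\label{def:partial}
Let $C$ be a free complex over $\R_1$. A \emph{partial realization} of $C$ is a free complex $E$ over $\R_2$ with $E/tE\cong C$. A \emph{full realization} is a free complex $D$ over $S$ with $D/tD\cong C$. If one exists, $C$ is \emph{partially} or \emph{fully realizable}, respectively.
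\end{definition}

By the graded Nakayama lemma, any basis of $C$ lifts to a basis of a realization. We use the same letters for both bases.

\begin{definition}\label{def:algebraic}
A knot-like complex is \emph{algebraically realizable} if it has a full realization with the correct homology, which is required to be symmetric when the complex is symmetric. A local equivalence class is \emph{algebraically realizable} if it contains such a complex.
\end{definition}

The condition on homology holds for every full realization of a knot-like complex. We postpone symmetry to the end of the section. For the rest of the section, fix $C=C(a_1,\dots,a_{2n})$.

\begin{proposition}\label{prop}
The following conditions are equivalent.
\begin{enumerate}
\item Some knot-like complex locally equivalent to $C$ is fully realizable.
\item $C$ is partially realizable.
\item $C\oplus A$ is fully realizable for some towerless $A$.
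\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:necessary} gives (1)$\Rightarrow$(2), and Lemmas~\ref{lem:cover} and~\ref{lem:kernel} give (2)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(1) because $C\oplus A$ is locally equivalent to $C$.
\end{proof}

\begin{lemma}\label{lem:necessary}
If a knot-like complex $C'$ locally equivalent to $C$ has a full realization $D$, then $C$ is partially realizable.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:DHST} gives chain maps $f\colon C\to C'$ and $g\colon C'\to C$ with $gf$ homotopic to the identity. The differential of $C$ vanishes modulo $(U,V)$, so $gf$ is the identity modulo $(U,V)$ and is therefore invertible. Thus $C'\cong C\oplus\ker g$, and $\ker g$ is free, being graded and projective. Lift bases of the two summands to $D$. Then
\[
\partial_D=\begin{pmatrix} d& t\alpha\\ t\beta& d'\end{pmatrix},
\]
where $d$ reduces to $\partial_C$ modulo $t$. The upper left block of $\partial_D^2=0$ reads $d^2=t^2\alpha\beta$, so $d$ defines a partial realization of $C$.
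\end{proof}

For the converse, let $E$ be a partial realization of $C$. Multiplication by $t$ identifies $C$ with the subcomplex $tE$, lowering gradings by $(2,2)$.

\begin{lemma}\label{lem:cover}
There are a free complex $P$ over $S$ and an $S$-linear chain map $\phi\colon P\to E$ such that
\begin{enumerate}
\item[(a)] some basis of $P$ contains elements $b_0,\dots,b_{2n}$ with $\phi(b_i)=x_i$;
\item[(b)] the induced map $\bar\phi\colon P/tP\to C$ is a quasi-isomorphism after inverting $U$, and also after inverting $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invert $V$ in the exact sequence $0\to tE\to E\to C\to0$. The connecting map sends $[x_0]$ to a class with $\gr_U=-1$, whereas $H_*(V^{-1}tE)$ lies in $\gr_U=-2$ by \eqref{eq:towers}. So $[x_0]$ lifts to $H_*(V^{-1}E)$. Multiplying the lift by high powers of $V$, we find for every large $N$ a cycle $p\in V^2E$ of degree $(0,-2N)$ whose image generates $H_*(V^{-1}C)$. In the same way, for every large $N$ there is a cycle $q\in U^2E$ of degree $(-2N,0)$ whose image generates $H_*(U^{-1}C)$. Fix $N\geq2$ for which both exist. Since $U^2V^2=0$ in $\R_2$, we have $U^Np=V^Nq=0$.

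Let $P$ be free on $u,v,z$ and on $b_i,c_i$ for $0\leq i\leq 2n$, with
\[
\partial z=U^Nv+V^Nu,\qquad \partial b_i=c_i,\qquad \partial u=\partial v=\partial c_i=0.
\]
Set $\gr(v)=\gr(p)$, $\gr(u)=\gr(q)$, and $\gr(b_i)=\gr(x_i)$; this determines the other gradings. The assignments
\[
\phi(v)=p,\qquad\phi(u)=q,\qquad\phi(z)=0,\qquad\phi(b_i)=x_i,\qquad\phi(c_i)=\partial_Ex_i
\]
define a chain map satisfying (a). In $V^{-1}(P/tP)$, the element $z$ cancels $u$ and each $b_i$ cancels $c_i$. The homology is therefore freely generated over $\F[V^{\pm1}]$ by $v$, which maps to a generator of $H_*(V^{-1}C)$. The same argument applies to $U$ and $u$, proving (b).
\end{proof}

\begin{lemma}\label{lem:kernel}
The complex $A=\ker\bar\phi$ is towerless. The subcomplex $G=\phi^{-1}(tE)$ of $P$ is free, and $G/tG\cong tE\oplus A$. Hence $G$, with its gradings raised by $(2,2)$, is a full realization of the sum of $C$ and a towerless complex.
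\end{lemma}

\begin{proof}
By (a), we may add a combination of the $b_i$ to each remaining basis element of $P$ so that it maps to zero. This gives a basis $\{b_i,w_k\}$ of $P$ with $\phi(b_i)=x_i$ and $\phi(w_k)=0$. It follows that $A$ is free over $\R_1$ on the $w_k$, and that $G$ is free over $S$ on the $tb_i$ and the $w_k$. As $\bar\phi$ is surjective, (b) and the long exact sequence show that $A$ is towerless.

The chain map
\[
G\longrightarrow tE\oplus A,\qquad g\longmapsto\bigl(\phi(g),\ g+tP\bigr)
\]
sends $tb_i$ to $(tx_i,0)$ and $w_k$ to $(0,w_k)$. These elements form an $\R_1$-basis of the target, so the map induces an isomorphism $G/tG\cong tE\oplus A$.
\end{proof}

\begin{remark}
The complex $G$ is simply the kernel of the composite $P\to E\to C$. The factorization through $E$ is what supplies the projection of $G/tG$ onto $tE$.
\end{remark}

It remains to decide partial realizability. A \emph{diagonal} is an ordered pair $x_i\to x_j$ such that $\gr(U^aV^bx_j)=\gr(x_i)-(1,1)$ for some $a,b$ with $\min(a,b)=1$. Its label is $U^aV^b$. From now on, an \emph{arrow} is either an arrow of $C$ or a diagonal. The gradings determine the label of an arrow from its source and target.

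For a set $X$ of diagonals, let $\partial_X$ be the endomorphism of $\R_2\langle x_0,\dots,x_{2n}\rangle$ given by the arrows of $C$ together with those in $X$. Every lift of $\partial_C$ of degree $(-1,-1)$ has this form. Call $X$ a \emph{solution} if $\partial_X^2=0$, so that solutions correspond to partial realizations.

A \emph{path} from $x_i$ to $x_j$ is a pair of arrows $x_i\to x_k\to x_j$ whose labels have nonzero product in $\R_2$. This product depends only on $i$ and $j$. A path is \emph{drawn in $X$} if all of its diagonals belong to $X$. Thus $X$ is a solution exactly when, for all $i$ and $j$, an even number of paths from $x_i$ to $x_j$ are drawn in $X$.

\begin{lemma}\label{lem:two}
There are at most two paths from $x_i$ to $x_j$, and each contains an arrow of $C$.
\end{lemma}

\begin{proof}
The common product $U^aV^b$ has $\min(a,b)\leq1$; say $b\leq1$, the other case being the same. Then each path has a label not divisible by $V$, so it contains a horizontal arrow of $C$. This is either the unique horizontal arrow at $x_i$ or the unique one at $x_j$, and in each case it determines $x_k$.
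\end{proof}

\begin{algorithm}[{\cite[Algorithm 3.12]{Pop}}]\label{alg}
Begin with $X=\varnothing$ and repeat the following step. Look for $i,j$ such that exactly one path from $x_i$ to $x_j$ is drawn in $X$.
\begin{enumerate}
\item If there are no such $i,j$, stop and return $X$.
\item If the drawn path is the only path from $x_i$ to $x_j$, stop and report failure.
\item Otherwise, add to $X$ the diagonal of the second path.
\end{enumerate}
\end{algorithm}

To compare with the wording in \cite{Pop}, suppose that the drawn path has product $U^aV$ and begins with a horizontal arrow. A second path then exists exactly when a horizontal arrow $x_k\to x_j$ has label $U^\ell$ with $\ell<a$, and the step adds $x_i\to x_k$. The other three cases of \cite{Pop} arise by exchanging the first arrow with the second, or $U$ with $V$.

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg} stops after at most $n^2-n+1$ steps. It returns a set $X$ if and only if $C$ is partially realizable, and then $X$ is a solution contained in every other solution.
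\end{lemma}

\begin{proof}
A diagonal joins generators whose indices have different parity, and there are $n(n+1)$ such unordered pairs. If two arrows join the same generators in opposite directions, the gradings force the product of their labels to be $UV$, so neither is a diagonal. Hence each pair carries at most one diagonal, and the $2n$ pairs joined in $C$ carry none. Every step but the last adds a new diagonal, which gives the bound.

By Lemma~\ref{lem:two}, a returned set is a solution. Conversely, let $Y$ be any solution, and suppose that $X\subseteq Y$, as is true at the start. A path drawn in $X$ is also drawn in $Y$, so $Y$ draws a second path with the same source and target. Thus the step does not fail, and any diagonal it adds belongs to $Y$. By induction, the algorithm returns a subset of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:alg} proves the claim about the algorithm. If all $|a_i|\geq2$, then any two consecutive arrows of $C$ have product divisible by $U^2V^2$, so $\varnothing$ is a solution. By Proposition~\ref{prop}, all that is left is to show that $G$ can be chosen symmetric whenever $G/tG\cong C\oplus A$ is symmetric. Here $G$ and $A$ carry the raised gradings of Lemma~\ref{lem:kernel}.

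If $C\oplus A$ is symmetric, then $C$ is locally equivalent to $\overline C\cong C(-a_{2n},\dots,-a_1)$. Theorem~\ref{thm:DHST} gives $a_i=-a_{2n+1-i}$ for all $i$. In this case the involution $\sigma$ that exchanges $x_i$ with $x_{2n-i}$ and $U$ with $V$ preserves $\partial_C$ and swaps the two gradings. It permutes the solutions, so it fixes the smallest one, which exists by Lemma~\ref{lem:alg}. Let $E$ be the corresponding partial realization, and take $q=\sigma p$ in Lemma~\ref{lem:cover}. Define $\sigma$ on $P$ by
\[
U\leftrightarrow V,\qquad u\leftrightarrow v,\qquad z\mapsto z,\qquad b_i\leftrightarrow b_{2n-i},\qquad c_i\leftrightarrow c_{2n-i}.
\]
Then $\sigma$ commutes with $\partial$ and with $\phi$. It therefore preserves $G=\phi^{-1}(tE)$ and gives an isomorphism $G\cong\overline G$.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the algorithm and the construction on complexes considered in \cite{Pop}.

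\subsection{The classes of \texorpdfstring{$C(-1,1,2,-1,1,m)$}{C(-1,1,2,-1,1,m)}}
Let $m\geq2$. Initially the drawn paths are $x_3\to x_2\to x_1$ and $x_6\to x_5\to x_4$. They force the diagonals $x_3\to x_0$ and $x_6\to x_3$, with labels $UV$ and $UV^{m-1}$. Apart from the two partner paths, the new compositions are $x_6\to x_3\to x_0$, whose product $U^2V^m$ vanishes, and $x_6\to x_3\to x_2$, whose product is $U^3V^{m-1}$.

For $m\geq3$ the last product vanishes as well, and the class is algebraically realizable. For $m=2$ it does not vanish, and a second path from $x_6$ to $x_2$ would have to begin with a horizontal arrow at $x_6$. There is none, so the class is not algebraically realizable.

\subsection{The class of \texorpdfstring{$C(2,2)$}{C(2,2)}}
The empty set is a solution, so $E$ has $\partial x_2=V^2x_1$ and $\partial x_1=U^2x_0$. We may take $N=3$, $p=V^4x_0$, and $q=U^2x_2$. A basis of $G$ consists of $y_i=tb_i$ for $i=0,1,2$, together with
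\begin{align*}
w_0&=c_0,& w_1&=c_1+U^2b_0,& w_2&=c_2+V^2b_1,\\
w_3&=u+U^2b_2,& w_4&=z,& w_5&=v+V^4b_0.
\end{align*}
Restricting the differential of $P$ gives $\partial w_0=0$ and
\begin{align*}
\partial y_0&=tw_0,& \partial w_1&=U^2w_0,\\
\partial y_1&=U^2y_0+tw_1,& \partial w_2&=V^2w_1+ty_0,\\
\partial y_2&=V^2y_1+tw_2,& \partial w_3&=U^2w_2+ty_1,\\
\partial w_5&=V^4w_0,& \partial w_4&=V^3w_3+U^3w_5+t(UV^2y_0+Vy_2).
\end{align*}
Modulo $t$, the $y_i$ span $C(2,2)$, and the $w_k$ span a towerless hexagon.

\begin{thebibliography}{DHST21}

\bibitem[ADS93]{ADS}
M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem[Dao07]{Dao}
H.~Dao, \emph{On liftable and weakly liftable modules}, arXiv:math/0701884 (2007).

\bibitem[DHST21]{DHST}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021), 275--338.

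\bibitem[OS04]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[Pop25]{Pop}
D.~Popovi\'c, \emph{Algebraic realizability of knot Floer-like complexes}, Quantum Topol. (2025), doi:10.4171/QT/243. Statement numbers and comparisons refer to arXiv:2306.04861.

\bibitem[Ras03]{Ras}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Yos97]{Yos}
Y.~Yoshino, \emph{The theory of L-complexes and weak liftings of complexes}, J. Algebra \textbf{188} (1997), 144--183.

\bibitem[Zem19]{Zem}
I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

\end{thebibliography}

\end{document}
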